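\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cI}{\mathscr I}
\newcommand{\cR}{\mathscr R}
\newcommand{\cF}{\mathcal F}
\newcommand{\ud}{\,\mathrm d}

\begin{document}

\title{A maximum principle for 1d SDE with a distributional drift.
A short proof of the Delarue--Diel theorem.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Delarue and Diel proved that the martingale problem is well posed for a one-dimensional
diffusion whose drift is the space derivative of a time dependent $\alpha$-H\"older function,
$\alpha>1/3$, endowed with a rough path structure. We give a short and self-contained proof of
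this theorem, on the whole line and under the original growth condition. It rests on the remark
that the singular drift term vanishes at any critical point of a controlled solution of the
backward equation. The maximum principle thus holds for the rough equation itself, and the
diffusion is built from its transition function, with no mollification.
As a by-product, the rough path need not be geometric.
\end{abstract}

\maketitle

\section{Introduction}

Let $(B_t)_{t\ge0}$ be a real Brownian motion and let $Y$ be a continuous function of time and
space, $\alpha$-H\"older continuous in space. This paper is about weak existence and uniqueness for
\begin{equation}\label{eq:sde}
\ud X_t=\partial_xY_t(X_t)\ud t+\ud B_t,\qquad t\in[0,T_0],
\end{equation}
the drift $\partial_xY_t$ being only a distribution.

Since Zvonkin \cite{Zv}, singular drifts have been studied through the backward equation
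\begin{equation}\label{eq:pde}
\partial_tu+\tfrac12\partial_x^2u+\partial_xY\,\partial_xu=f,\qquad u_T=g.
\end{equation}
Time homogeneous distributional drifts were treated by Bass and Chen \cite{BC} and by Flandoli,
Russo and Wolf \cite{FRW}, and time dependent ones with $\alpha>1/2$ by Flandoli, Issoglio and
Russo \cite{FIR}. For $\alpha\le1/2$, the product in \eqref{eq:pde} has no classical meaning.
Delarue and Diel \cite{DD}, following Hairer's work \cite{H13} on the KPZ equation, read it as a
rough integral. Their main result \cite[Theorem 8]{DD} says that the resulting martingale problem is
well posed when $\alpha>1/3$ and the H\"older norm of $Y$ on $[-a,a]$ grows like $a^\chi$, with
$\chi<\alpha/2$. Paracontrolled calculus later gave versions in higher dimension, due to Cannizzaro
and Chouk \cite{CC}, and with L\'evy noise, due to Kremp and Perkowski \cite{KP}. We refer to
\cite{PR,ZZZ} for the paracontrolled theory in weighted spaces.

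The proofs we know of share one pattern. One solves \eqref{eq:pde}, shows that its solution is
stable under smooth approximation of the enhanced drift, proves that the approximating diffusions
are tight, and identifies their limit. On the whole line, \cite{DD} also needs a truncation of the
approximating drifts that preserves their rough path bounds.

We show that only the first of these steps is needed. The gradient $v=\partial_xu$ of a solution is
controlled by a fixed function $Z$, and its Gubinelli derivative is $v$ itself: at parabolic
distance $r$ from a point $z$,
\[
v(z')=v(z)+v(z)\bigl(Z(z')-Z(z)\bigr)+O(r^{2\beta}),
\]
for some $\beta>1/3$. At a critical point of $u$, \emph{both} terms of this expansion vanish. The
product $v\,\partial_xY$ is then of order $r^{3\beta-1}$, which tends to $0$. So the drift is not seen
at an extremum of $u$, and the usual proof of the maximum principle applies to the rough equation.
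The solution operator is therefore a Markov kernel, and Kolmogorov's theorems produce the diffusion.

The remaining step is also shortened. We measure lengths around $x$ in the unit
$(\lambda+|x|)^{-1/2}$, for a large $\lambda$. In this unit the drift is uniformly small,
precisely because $\chi<\alpha/2$, and a single increment estimate gives at once the time
regularity, the space regularity and the remainder. It leads to one inequality,
\eqref{eq:main} below, from which we read non-explosion, continuity of the paths and the
martingale property. Apart from textbook facts, the only result we quote is Gubinelli's
bound for rough integrals.

Several ingredients are borrowed. The mild formulation, the controlled ansatz, the contraction
argument, the blow-up allowed at the terminal time and the time dependent exponential weight
all come from \cite{DD}; see also \cite{H13,HL}. Our increment estimate is an elementary case of the
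Schauder estimates for germs \cite{H14,SS}, and zooming in until the noise is small is a familiar
device, see for instance \cite{CG}. The passage from a maximum principle to a Markov process is
classical \cite[Chapter 4]{EK}, and Alberts, Khanin and Quastel \cite{AKQ} built the continuum
polymer from its transition function. The work closest to our main observation is that of Becherer,
Perkowski, Sun and Villanueva Mariz \cite{BPSV}. They prove that paracontrolled solutions are viscosity
solutions, but they do so by means of the diffusion, which is taken from \cite{CC}. We have not found
the direct argument in the literature.

Our hypotheses are weaker than those of \cite{DD}: one lift of the drift is enough, instead of one
for each terminal time, and it need not be geometric. We do not revisit the other results of that paper,
such as the convergence of mollified equations, the stochastic calculus and the construction of lifts.

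Section \ref{sec:main} contains the statements, the maximum principle and the solution of the
martingale problem. The backward equation is solved in Section \ref{sec:pde}. The Appendix
checks that our theorem contains that of \cite{DD}.

\section{Strategy and Main Results}\label{sec:main}

\subsection{The enhanced drift and rough integrals}
For a function $h$ on $\R$, we write $\delta h(x,y)=h(y)-h(x)$. We denote by $\|h\|_a$ its supremum norm
and by $[h]_{\gamma,a}$ its $\gamma$-H\"older seminorm on $[-a,a]$. For a function of two variables,
$[\cR]_{\gamma,a}$ is the supremum of $|\cR(x,y)|/|y-x|^\gamma$ over $x\neq y$ in $[-a,a]$. The
distance between $z=(t,x)$ and $z'=(s,y)$ is $d(z,z')=|s-t|^{1/2}+|y-x|$.
Constants $C$ may change from line to line.

Let $p_s$ be the centered Gaussian density of variance $s$ and let $P_s$ be the convolution with $p_s$. For
$k\le4$, $\gamma\in[0,2]$ and $c\geq 0$,
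\begin{equation}\label{eq:gauss}
|\partial^kp_s(y)|\,|y|^\gamma\le Cs^{(\gamma-k)/2}p_{2s}(y),\qquad
\int_\R p_s(y)e^{c|y|}\ud y\le2e^{c^2s/2}.
\end{equation}
For a function $H$ of time and space, we let
\[
J^TH(t,x)=\int_t^T\partial_xP_{s-t}H_s(x)\ud s,\qquad
K^TH(t,x)=\int_t^T\partial_x^2P_{s-t}H_s(x)\ud s .
\]
These only involve the increments of $H_s$, since
$\partial_x^kP_\sigma h(x)=\int\partial^kp_\sigma(x-y)\,\delta h(x,y)\ud y$ for $k\ge1$.
When the time integrals converge absolutely, with a bound exponential in $x$, Fubini's theorem gives
\begin{equation}\label{eq:semigroup}
K^TH(t,\cdot)=K^SH(t,\cdot)+P_{S-t}\bigl[K^TH(S,\cdot)\bigr],\qquad t\le S\le T,
\end{equation}
and the same identity for $J$.

The following assumption is in force throughout.

\medskip\noindent\textbf{Assumption (A).}
\textit{We are given $\alpha\in(1/3,1]$, $\chi\in[0,\alpha/2)$, $\kappa>0$, and continuous functions
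$Y$ on $[0,T_0)\times\R$ and $\cI$ on $[0,T_0)\times\R^2$. With $Z:=K^{T_0}Y$, they satisfy, for
$t<T_0$, $a\ge1$ and $x,y,\xi\in\R$,}
\begin{gather*}
[Y_t]_{\alpha,a}+[Z_t]_{\alpha,a}+[\cI_t]_{2\alpha,a}^{1/2}\le\kappa a^\chi,\\
\cI_t(x,\xi)-\cI_t(x,y)-\cI_t(y,\xi)=\delta Z_t(x,y)\,\delta Y_t(y,\xi).
\end{gather*}

\medskip
Thus $\cI_t(x,y)$ stands for $\int_x^y\delta Z_t(x,\cdot)\ud Y_t$. Note that $Z_{T_0}=0$. We put
$\eta:=\alpha/2-\chi>0$, and we call \emph{exponent} any $\beta\in(1/3,1/2)$ with $\beta\le\alpha$.
Here is Gubinelli's bound, see \cite{Gu} or \cite[Theorem 4.10]{FH}.

\begin{lemma}\label{lem:gub}
Let $t<T_0$ and let $\beta$ be an exponent. Let $v,w:\R\to\R$ be locally $\beta$-H\"older, and assume that
$\cR(x,y):=\delta v(x,y)-w(x)\delta Z_t(x,y)$ satisfies $[\cR]_{2\beta,a}<\infty$ for all $a$. Then the
Riemann sums of
\[
\Xi(x,y):=v(x)\,\delta Y_t(x,y)+w(x)\,\cI_t(x,y)
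\]
converge to an integral $\int_x^yv\ud Y_t$, additive in the interval and linear in $(v,w)$. For $x,y\in[-a,a]$,
\[
\Bigl|\int_x^yv\ud Y_t-\Xi(x,y)\Bigr|\le C_\beta\bigl([\cR]_{2\beta,a}[Y_t]_{\beta,a}
+[w]_{\beta,a}[\cI_t]_{2\beta,a}\bigr)|y-x|^{3\beta}.
\]
\end{lemma}

This is the sewing lemma applied to $\Xi$, for which
$\Xi(x,y)+\Xi(y,\xi)-\Xi(x,\xi)$ equals $\cR(x,y)\delta Y_t(y,\xi)+\delta w(x,y)\cI_t(y,\xi)$.
The choice $\xi=x$ shows that the order of $x$ and $y$ does not matter in the bound.

\subsection{The generator and its mild solutions}
Let $T\in(0,T_0]$. We call $f\in\mathcal C([0,T]\times\R)$ and $g\in\mathcal C^1(\R)$ \emph{admissible} if,
for some exponent $\beta$ and some $C$,
\[
\sup_{t\le T}\|f_t\|_a+\|g'\|_a+[g']_{\beta,a}\le Ce^{Ca},\qquad a\ge1 .
\]
We denote by $u^0_t:=P_{T-t}g-\int_t^TP_{s-t}f_s\ud s$ the solution of \eqref{eq:pde} without drift.

\begin{definition}\label{def:mild}
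A function $u$ on $[0,T]\times\R$ is a mild solution with data $(f,g)$ if the following two conditions hold.

(1) The derivative $v=\partial_xu$ exists and, for some exponent $\beta$, some $C$, all $a\ge1$ and all
$z=(t,x)$, $z'=(s,y)$ in $[0,T)\times[-a,a]$,
\begin{equation}\label{eq:class}
\begin{gathered}
|v(z)|\le Ce^{Ca},\qquad|v(z')-v(z)|\le Ce^{Ca}d(z,z')^\beta,\\
|\delta v_t(x,y)-v_t(x)\delta Z_t(x,y)|\le Ce^{Ca}|y-x|^\beta\Bigl(\frac{|y-x|}{\sqrt{T-t}}\Bigr)^\beta .
\end{gathered}
\end{equation}

(2) It holds that $u=u^0+J^TG$, where $G_t(x)=\int_0^xv_t\ud Y_t$ is given by Lemma \ref{lem:gub} with $w=v_t$.
\end{definition}

The left-hand side of the last inequality in \eqref{eq:class} is also at most $Ce^{Ca}|y-x|^\beta$. The
last factor may thus be replaced by its minimum with $1$, so that \eqref{eq:class} remains true when $\beta$
is lowered. The function $G$ is measurable, as a limit of Riemann sums. By Lemma \ref{lem:gub},
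\begin{equation}\label{eq:G}
|\delta G_t(x,y)|\le Ce^{Ca}\bigl(|v_t(x)|\,|y-x|^\beta+(T-t)^{-\beta/2}|y-x|^{3\beta}\bigr),
\qquad x,y\in[-a,a],
\end{equation}
so that $J^TG$ is well defined.

For $\lambda\ge1$, we call \emph{$\lambda$-weight} a function $\omega>0$ on $\R$ whose logarithm is
$\frac14\sqrt\lambda$-Lipschitz. Given an exponent $\beta$, the \emph{size} of the data is the least
$D\in[0,\infty]$ such that, for all $t,x$ and all $y$ with $|y-x|\le\lambda^{-1/2}$,
\[
|g'(x)|+\lambda^{-1/2}|f_t(x)|\le D\omega(x),\qquad
|\delta g'(x,y)|\le D\omega(x)\bigl(\sqrt\lambda\,|y-x|\bigr)^\beta .
\]
The next statement contains all the analysis we need. It is proved in Section \ref{sec:pde}.

\begin{theorem}\label{thm:pde}
For all $T\in(0,T_0]$ and all admissible $(f,g)$, there is a unique mild solution $u$. It depends
linearly on the data and has the following properties.

$(i)$ It is continuous and $|u_t(x)|\le Ce^{C|x|}$. For $0<S\le T$, the function $u_S$ is admissible, and
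$u$ is the mild solution on $[0,S]$ with data $(f,u_S)$.

$(ii)$ For each exponent $\beta$, there are $\lambda_0\geq 1$ and $C$, depending only on
$\alpha,\beta,\chi,\kappa,T_0$, such that, for any $\lambda\ge\lambda_0$ and any $\lambda$-weight $\omega$,
\begin{equation}\label{eq:main}
|u_t(x)-u^0_t(x)|\le C\lambda^{-1/2-\eta}\,D\,\omega(x)\,e^{(\lambda+|x|)(T-t)} .
\end{equation}

$(iii)$ For some exponent $\beta$ and every $(t,x)\in[0,T)\times\R$, the gradient $v=\partial_xu$ satisfies
\[
v_s(x)=v_t(x)+v_t(x)\bigl(Z_s(x)-Z_t(x)\bigr)+O\bigl((s-t)^\beta\bigr)\qquad\text{as }s\downarrow t.
\]
\end{theorem}

\subsection{Statement of the martingale problem}
Let $(X_t)$ and $(\cF_t)$ be the canonical process and the canonical filtration on $\mathcal C([0,T_0],\R)$.

\begin{definition}
A probability measure $\P$ on $\mathcal C([0,T_0],\R)$ solves the martingale problem from
$(t_0,x_0)\in[0,T_0]\times\R$ if $\P(X_t=x_0\text{ for all }t\le t_0)=1$ and if, for every
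$T\in(t_0,T_0]$ and every mild solution $u$ on $[0,T]$ with admissible data $(f,g)$, the process
\[
u_t(X_t)-\int_{t_0}^tf_s(X_s)\ud s,\qquad t_0\le t\le T,
\]
is a square integrable martingale.
\end{definition}

\begin{theorem}\label{thm:main}
Under (A), the martingale problem has a unique solution $\P_{t_0,x_0}$ from every $(t_0,x_0)$.
Uniqueness already holds when the martingale property is only required for $f=0$ and
$g\in\mathcal C_c^\infty(\R)$. The map $(t,x)\mapsto\P_{t,x}(A)$ is measurable for every Borel set $A$,
and the family $(\P_{t,x})$ is strong Markov.
\end{theorem}

\subsection{Maximum principle}
Here is the key observation.

\begin{proposition}\label{prop:max}
Let $u$ be the mild solution with admissible data $(f,g)$. If $t<T$ and $\partial_xu_t(x)=0$, then
\begin{equation}\label{eq:critical}
P_hu_{t+h}(x)-u_t(x)=hf_t(x)+o(h)\qquad\text{as }h\downarrow0 .
\end{equation}
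If $f=0$ and $g$ is nonnegative with compact support, then $u\ge0$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:pde}$(i)$,
\[
P_hu_{t+h}(x)-u_t(x)=\int_t^{t+h}P_{s-t}f_s(x)\ud s-J^{t+h}G(t,x).
\]
Since $v_t(x)=0$, Theorem \ref{thm:pde}$(iii)$ gives $v_{t+s}(x)=O(s^\beta)$. Hence, by \eqref{eq:G} and
\eqref{eq:gauss}, for small $h$,
\[
|J^{t+h}G(t,x)|\le C\int_0^hs^{-1/2}\bigl(s^\beta s^{\beta/2}+s^{3\beta/2}\bigr)\ud s\le Ch^{(1+3\beta)/2}.
\]
This is $o(h)$ because $\beta>1/3$, which proves \eqref{eq:critical}.

Now let $f=0$ and let $g\ge0$ have compact support. By \eqref{eq:main} with $\omega(x)=e^{-(T_0+1)|x|}$ and
$\lambda$ large, $u_t(x)\to0$ as $|x|\to\infty$, uniformly in $t$. Suppose that $u$ takes a negative value.
Then so does $u_t(x)+c(T-t)$ for some $c>0$, and this function attains its minimum at a point $(t,x)$ with $t<T$.
There, $\partial_xu_t(x)=0$ and $P_hu_{t+h}(x)-u_t(x)\ge ch$, which contradicts \eqref{eq:critical}.
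\end{proof}

\subsection{Transition function}

\begin{proposition}\label{prop:Q}
There are probability kernels $(Q_{t,T})_{0\le t\le T\le T_0}$ on $\R$ such that, for admissible $g$,
the mild solution with data $(0,g)$ is $u_t=Q_{t,T}g$. They satisfy $Q_{t,S}Q_{S,T}=Q_{t,T}$. For all
$\vartheta\geq0$ and for $h$ small enough, uniformly in $t$, $T$ and $x$,
\begin{equation}\label{eq:moments}
\int e^{\vartheta|y|}Q_{t,T}(x,\mathrm dy)\le C_\vartheta e^{(\vartheta+T_0)|x|},\qquad
\int|y-x|^4Q_{t,t+h}(x,\mathrm dy)\le Ch^2e^{T_0|x|}.
\end{equation}
Moreover, if $u$ is the mild solution on $[0,T]$ with admissible data $(f,g)$, then, for $h$ small enough,
uniformly in $t\le T-h$ and $x$,
\begin{equation}\label{eq:duhamel}
\Bigl|Q_{t,t+h}u_{t+h}(x)-u_t(x)-\int_t^{t+h}P_{s-t}f_s(x)\ud s\Bigr|\le Ch^{1+\eta}e^{C|x|}.
\end{equation}
\end{proposition}

\begin{proof}
\textit{First step.} Take $f=0$ and fix $t,T,x$. By Proposition \ref{prop:max}, $g\mapsto u_t(x)$ is a positive
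linear form on the admissible functions with compact support. These include $\mathcal C_c^\infty(\R)$. By
Riesz' theorem, the form is the integral against a Radon measure $Q_{t,T}(x,\cdot)$.

Let now $g\ge0$ be admissible. Put $g_n=\zeta(\cdot/n)g$, where $\zeta\in\mathcal C_c^\infty(\R)$ is even,
equal to $1$ on $[-1,1]$ and nonincreasing on $[0,\infty)$. For $\omega=e^{\vartheta|\cdot|}$, with $\vartheta$ and
$\lambda$ large and fixed, the size of $(0,g-g_n)$ tends to $0$. By \eqref{eq:main} and monotone convergence,
$u_t(x)=Q_{t,T}g(x)$. This extends to all admissible $g$, by adding a large multiple of $\cosh(\vartheta\,\cdot)$.
Since $u\equiv1$ is a solution, $Q_{t,T}(x,\cdot)$ has mass $1$. Measurability in $x$ and the
Chapman--Kolmogorov identity follow from Theorem \ref{thm:pde}$(i)$.

\smallskip
\textit{Second step.} The three bounds are three cases of \eqref{eq:main}. For the first one in
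\eqref{eq:moments}, take $g=\cosh(\vartheta\,\cdot)$, $\omega=e^{\vartheta|\cdot|}$ and $\lambda$ large.

For the second one, take $T=t+h$, $\lambda=1/h$ and
\[
g(y)=\omega(y)=\cosh\Bigl(\frac{y-x}{4\sqrt h}\Bigr).
\]
Then $D\le C\sqrt\lambda$ and $P_hg(x)=e^{1/32}$, so that $Q_{t,t+h}g(x)\le Ce^{h|x|}$. It remains to note that
$|y-x|^4\le Ch^2g(y)$.

Finally, by linearity and Theorem \ref{thm:pde}$(i)$, $u_t-Q_{t,t+h}u_{t+h}$ is the value at time $t$ of the
solution on $[0,t+h]$ with data $(f,0)$. Take $\lambda=1/h$ and $\omega=e^{\vartheta|\cdot|}$, where $\vartheta$
is such that $|f|\le C\omega$. Then $D\le C\sqrt h$, and \eqref{eq:main} gives \eqref{eq:duhamel}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\textit{First step: existence.}
Kolmogorov's extension theorem gives a Markov process with transition function $Q$, equal to $x_0$ up to time $t_0$.
By \eqref{eq:moments}, its marginals have exponential moments of all orders, bounded in time, and
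$\E|X_{t+h}-X_t|^4\le Ch^2$ for small $h$. It thus has a continuous modification, whose law we call $\P_{t_0,x_0}$.

Let $u$ be a mild solution with admissible data $(f,g)$. Square integrability follows from the exponential moments.
For $t_0\le s<t\le T$, cut $[s,t]$ into $n$ intervals of length $h$, and denote by $\underline r$ the last grid point
before $r$. Summing \eqref{eq:duhamel} over the grid and using the Markov property, we get
\[
\E\Bigl[u_t(X_t)-u_s(X_s)-\int_s^tP_{r-\underline r}f_r(X_{\underline r})\ud r\Bigm|\cF_s\Bigr]=O(h^\eta)
\quad\text{in }L^1 .
\]
As $n\to\infty$, the integrand tends to $f_r(X_r)$ pointwise, and it is bounded in $L^2(\mathrm dr\otimes\mathrm d\P_{t_0,x_0})$.
It therefore converges in $L^1$, which proves the martingale property.

\smallskip
\textit{Second step: uniqueness.}
Under any solution, $\E[g(X_T)\,|\,\cF_t]=Q_{t,T}g(X_t)$ for $t_0\le t\le T$ and $g\in\mathcal C_c^\infty(\R)$,
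and hence for all bounded Borel $g$. This determines the finite dimensional distributions.

\smallskip
\textit{Third step: measurability and strong Markov property.}
Let $\Phi(X)=\prod_{i=1}^kg_i(X_{s_i})$, with $g_i\in\mathcal C_c^\infty(\R)$ and $0=s_0\le s_1<\dots<s_k\le T_0$,
and let $\phi(t,x)=\E_{t,x}\Phi(X)$. The functions $\psi_k=g_k$ and $\psi_j=g_jQ_{s_j,s_{j+1}}\psi_{j+1}$ are admissible. We have
\[
\phi(t,x)=g_1(x)\cdots g_{j-1}(x)\,Q_{t,s_j}\psi_j(x)\qquad\text{for }s_{j-1}\le t\le s_j,
\]
and $\phi(t,x)=g_1(x)\cdots g_k(x)$ for $t\ge s_k$. By Theorem \ref{thm:pde}$(i)$, $\phi$ is continuous.
Let $\theta$ be a stopping time with values in $[t_0,T_0]$. The identity
\[
\E_{t_0,x_0}\bigl[\Phi(X_{\theta\vee\cdot})\bigm|\cF_\theta\bigr]=\phi(\theta,X_\theta)
\]
follows from the Markov property when $\theta$ takes finitely many values. It extends to any $\theta$ by approximation
from above, since $\phi$, $\Phi$ and the paths are continuous. By the monotone class theorem, this identity and the
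measurability of $\phi$ extend to all bounded Borel $\Phi$. \qed

\section{Solving the Backward Equation}\label{sec:pde}

It remains to prove Theorem \ref{thm:pde}. Put $F_t(x)=\int_0^xf_t(y)\ud y$. The mild equation and its
derivative in $x$ read
\begin{equation}\label{eq:mild}
u=P_{T-\cdot}g+J^T(G-F),\qquad v=P_{T-\cdot}g'+K^T(G-F).
\end{equation}
We solve the second equation by a contraction argument.

\subsection{One estimate at unit scale}
Fix $T$, an exponent $\beta$, a number $\lambda\ge\max(1,16T_0^2)$ and a $\lambda$-weight $\omega$. Let
\[
\rho(x)=(\lambda+|x|)^{-1/2},\qquad E(t,x)=\omega(x)e^{(\lambda+|x|)(T-t)},\qquad\varepsilon=\kappa\lambda^{-\eta}.
\]
Consider the points $z=(t,x)$ and $z'=(s,y)$ of $[0,T)\times\R$ such that $t\le s$ and $r:=d(z,z')/\rho(x)\le1$.
For functions $v,w$ on $[0,T)\times\R$, let $N(v)$ and $N'(v,w)$ be the least constants such that, for all such points,
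\begin{gather*}
|v(z)|\le N(v)E(z),\qquad|v(z')-v(z)|\le N(v)E(z)\,r^\beta,\\
|\cR_t(x,y)|\le N'(v,w)E(z)\,r^{2\beta}\Bigl(1+\Bigl(\frac{\rho(x)}{\sqrt{T-t}}\Bigr)^\beta\Bigr)\quad\text{if }s=t,
\end{gather*}
where $\cR_t(x,y)=\delta v_t(x,y)-w_t(x)\delta Z_t(x,y)$. The pairs for which
\[
\|(v,w)\|:=N(v)+N'(v,w)+\varepsilon N(w)
\]
is finite form a Banach space $\mathcal B$.

\begin{proposition}\label{prop:key}
Let $(v,w)\in\mathcal B$ and let $G_t(x)=\int_0^xv_t\ud Y_t$ be given by Lemma \ref{lem:gub}. Let $(f,g)$ be data of finite size $D$, and put
\[
\hat v=P_{T-\cdot}g'+K^T(G-F),\qquad M=D+\varepsilon\|(v,w)\| .
\]
There is $C=C(\alpha,\beta,\chi)$ such that
\begin{equation}\label{eq:key}
\|(\hat v,v)\|\le CM,\qquad|J^T(G-F)(t,x)|\le CM\rho(x)E(t,x).
\end{equation}
Moreover, for each $(t,x)$ with $t<T$, as $s\downarrow t$,
\begin{equation}\label{eq:time}
\hat v_s(x)=\hat v_t(x)+v_t(x)\bigl(Z_s(x)-Z_t(x)\bigr)+O\bigl((s-t)^\beta\bigr).
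\end{equation}
\end{proposition}

\begin{proof}
By linearity, we may take $M=1$. The sign $\lesssim$ hides constants depending only on $\alpha,\beta,\chi$.
For $L\ge1$, the letters $\Pi$ and $\Lambda$ stand for quantities of the form $CL^C$ and $CL^Ce^{L/2}$, with such constants $C$.

\smallskip
\textit{First step: change of units.}
Fix $z=(t,x)$ with $t<T$, and write $\rho=\rho(x)\le\lambda^{-1/2}$. Let $|y|\le L$ and $s\ge0$. Since $\log E$ is
$\frac12\sqrt\lambda$-Lipschitz in space,
\begin{equation}\label{eq:units}
E(t+\rho^2s,x+\rho y)\le E(z)e^{L/2-s},\qquad\lambda+|x+\rho y|\le a:=\rho^{-2}(1+L).
\end{equation}
In particular, $\rho(x+\rho y)\ge\rho(1+L)^{-1/2}$ and
\begin{equation}\label{eq:small}
\kappa a^\chi\rho^\alpha=\kappa\rho^{2\eta}(1+L)^\chi\le\varepsilon(1+L)^\chi .
\end{equation}

We now evaluate all functions at $(t+\rho^2s,x+\rho y)$, so that $z$ becomes the origin, and we write $T$ for $(T-t)/\rho^2$.
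The operator $K$ is invariant under this change of variables, and $J$ acquires a factor $\rho$. We divide $v,w,\hat v,g',F,G$ by
$E(z)$. Finally, we multiply $(Y,Z,\cI)$ by $(\varepsilon^{-1},\varepsilon^{-1},\varepsilon^{-2})$ and $(v,w)$ by
$(\varepsilon,\varepsilon^2)$, which affects neither $G$ nor the product $v(0)Z$. We keep the same names for the new
functions.

By (A) and \eqref{eq:small},
\begin{equation}\label{eq:YZ}
[Y_s]_{\beta,L}+[Z_s]_{\beta,L}+[\cI_s]_{2\beta,L}\le\Pi .
\end{equation}
By \eqref{eq:units}, and since $\omega=E(T,\cdot)\le E$ in the original units,
\begin{equation}\label{eq:vw}
\begin{gathered}
\|v_s\|_L+[v_s]_{\beta,L}+\|w_s\|_L+[w_s]_{\beta,L}+[F_s]_{1,L}\le\Lambda e^{-s},\\
[\cR_s]_{2\beta,L}\le\Lambda e^{-s}\bigl(1+(T-s)^{-\beta/2}\bigr),\qquad\|g'\|_L+[g']_{\beta,L}\le\Lambda e^{-T}.
\end{gathered}
\end{equation}
Indeed, for two points at distance at most $(1+L)^{-1/2}$, the H\"older bounds come from the definitions of the norm and of $D$.
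For more distant points, they follow from the supremum bounds and \eqref{eq:YZ}. In the same way,
\begin{equation}\label{eq:v0}
|v(0)|\le1,\qquad|v_s(y)-v(0)|\lesssim(\sqrt s+|y|)^\beta\quad\text{for }|y|\le1 .
\end{equation}
Lemma \ref{lem:gub} then gives, for $y,y'\in[-L,L]$ and $\ell=|y'-y|$,
\begin{equation}\label{eq:germ}
\bigl|\delta(G-F)_s(y,y')-v_s(y)\delta Y_s(y,y')\bigr|\le\Lambda e^{-s}\bigl(\ell^{2\beta}+\ell^{3\beta}(T-s)^{-\beta/2}\bigr).
\end{equation}
When $L=1+|y|$, we have $\Lambda\lesssim e^{2|y|/3}$, so that \eqref{eq:gauss} yields
\begin{equation}\label{eq:gauss2}
\int|\partial^kp_s(y)|\,|y|^\gamma\Lambda\ud y\lesssim s^{(\gamma-k)/2}e^{s/2}.
\end{equation}

\smallskip
\textit{Second step: pointwise bounds.}
By \eqref{eq:YZ}, \eqref{eq:vw} and \eqref{eq:germ}, $|\delta(G-F)_s(0,y)|$ is at most
$\Lambda e^{-s}(|y|^\beta+|y|^{3\beta}(T-s)^{-\beta/2})$. For $k=1,2$, we deduce that
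\[
\int_0^T\bigl|\partial_x^kP_s(G-F)_s(0)\bigr|\ud s\lesssim
\int_0^Ts^{1-k/2}e^{-s/2}\bigl(s^{\beta/2-1}+s^{3\beta/2-1}(T-s)^{-\beta/2}\bigr)\ud s\lesssim1 .
\]
For the last term, we used that $s^{1-k/2}e^{-s/2}\lesssim s^{-\beta}$ and that
$\int_0^Ts^{\beta/2-1}(T-s)^{-\beta/2}\ud s$ does not depend on $T$. Also, $|P_Tg'(0)|\lesssim1$.

As $z$ was arbitrary, this proves the second bound in \eqref{eq:key}, together with $|\hat v|\lesssim E$ in the original units.
In the new units, the latter gives $\|\hat v_s\|_L\le\Lambda$. The absolute convergence just proved also allows us to use \eqref{eq:semigroup}.

\smallskip
\textit{Third step: increments.}
Let $z'=(t',x')$ with $0\le t'<T$ and $0<r:=\sqrt{t'}+|x'|\le1$. Let $\tau=\min(T,2)$. We claim that
\begin{equation}\label{eq:claim}
\bigl|\hat v(z')-\hat v(0)-v(0)\bigl(Z(z')-Z(0)\bigr)\bigr|\lesssim r^\beta\min\bigl(1,(r/\sqrt\tau)^\beta\bigr).
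\end{equation}
Note that $r^{2\beta}$ is bounded by a multiple of the right-hand side. By \eqref{eq:semigroup}, on $[0,\tau)\times\R$,
\[
\hat v-v(0)Z=K^\tau H+P_{\tau-\cdot}\psi,\qquad\text{where }H=G-F-v(0)Y,\quad\psi=\hat v_\tau-v(0)Z_\tau .
\]
By \eqref{eq:YZ}, \eqref{eq:v0} and \eqref{eq:germ}, for $s<\tau$, $|y|\le1$, $\ell=|y'-y|$ and $L=1+\ell$,
\begin{equation}\label{eq:H}
|\delta H_s(y,y')|\le\Lambda\bigl((\sqrt s+|y|+\ell)^\beta\ell^\beta+\ell^{3\beta}(\tau-s)^{-\beta/2}\bigr).
\end{equation}

We split the time integral in $K^\tau H$ at $\sigma=\min(\tau,2r^2)>t'$. If $(t'',x'')$ is either $0$ or $z'$, then
\eqref{eq:H} with $y=x''$ and \eqref{eq:gauss2} give
\[
|K^\sigma H(t'',x'')|\lesssim\int_{t''}^\sigma\bigl(r^\beta(s-t'')^{\beta/2-1}
+(s-t'')^{3\beta/2-1}(\sigma-s)^{-\beta/2}\bigr)\ud s\lesssim r^{2\beta}.
\]
For later times we compare the two kernels. When $s\ge2r^2$ and $k\in\{0,2\}$, the mean value theorem,
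the heat equation and \eqref{eq:gauss} give
\begin{equation}\label{eq:kernel}
|\partial^kp_{s-t'}(x'-y)-\partial^kp_s(-y)|\lesssim r\,s^{-(k+1)/2}p_{4s}(y).
\end{equation}
The two kernels have the same integral, so that we may use \eqref{eq:H} with base point $0$. If $2r^2<\tau$, the
times $s\in(2r^2,\tau)$ therefore contribute to $K^\tau H(z')-K^\tau H(0)$ at most a multiple of
\[
r\int_{2r^2}^\tau\bigl(s^{\beta-3/2}+s^{3\beta/2-3/2}(\tau-s)^{-\beta/2}\bigr)\ud s
\lesssim r\bigl(r^{2\beta-1}+\tau^{\beta-1/2}\bigr)\lesssim r^{2\beta}.
\]
Here we used $\beta<1/2$, and also $\beta>1/3$ to extend the integral of the second term to $(0,\tau)$.

It remains to handle $\psi$. If $\tau=T$, then $\psi=g'-v(0)Z_T$ and $[\psi]_{\beta,L}\le\Lambda$. If $\tau=2<T$, then
$|\delta\psi(0,y)|\le\Lambda$ by the second step. In both cases, $\int p_{4\tau}(y)|\delta\psi(0,y)|\ud y\lesssim\tau^{\beta/2}$.
When $\tau\ge2r^2$, \eqref{eq:kernel} with $k=0$ thus gives
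\[
|P_{\tau-t'}\psi(x')-P_\tau\psi(0)|\lesssim r\,\tau^{(\beta-1)/2}\le r^\beta(r/\sqrt\tau)^\beta .
\]
When $\tau<2r^2$, we have $\tau=T$, and both terms on the left differ from $\psi(0)$ by at most a multiple of $r^\beta$.
This proves \eqref{eq:claim}.

\smallskip
\textit{Conclusion.}
By \eqref{eq:semigroup}, $Z(0)=K^{t'}Y(0)+P_{t'}Z_{t'}(0)$. Then \eqref{eq:YZ} and \eqref{eq:gauss2} give
$|Z(z')-Z(0)|\lesssim r^\beta$, and \eqref{eq:claim} gives $|\hat v(z')-\hat v(0)|\lesssim r^\beta$. Back in the original units,
this and the second step say that $N(\hat v)\lesssim1$. The case $t'=0$ of \eqref{eq:claim} says that $N'(\hat v,v)\lesssim1$, and the case $x'=0$
gives \eqref{eq:time}. Finally, $\varepsilon N(v)\le M=1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:pde}}

\textit{First step: existence.}
Choose $\lambda_0\ge\max(1,16T_0^2)$ such that $C\varepsilon\le1/2$ for $\lambda\ge\lambda_0$, with $C$ as in \eqref{eq:key}.
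Let $\lambda\ge\lambda_0$ and let $\omega$ be a $\lambda$-weight for which $D<\infty$. For admissible data,
$\omega=e^{\vartheta|\cdot|}$ will do if $\vartheta$ and $\lambda$ are large and $\beta$ is close to $1/3$.

The map $(v,w)\mapsto(\hat v,v)$ is affine on $\mathcal B$. By \eqref{eq:key} with zero data, it is a $\frac12$-contraction. Its fixed
point has the form $(v,v)$, solves the second equation in \eqref{eq:mild}, and satisfies $\|(v,v)\|\le2CD$. Since $E$ and
$1/\rho$ grow at most exponentially, $v$ satisfies \eqref{eq:class}; for distant points we use the supremum bound, as in \eqref{eq:vw}.
Define $u$ by the first equation in \eqref{eq:mild}. The integral defining $K^T(G-F)$ converges absolutely, with a bound that is locally uniform in $x$.
By Fubini's theorem, $J^T(G-F)$ is its primitive in $x$. Hence $\partial_xu=v$, and $u$ is a mild solution.

\smallskip
\textit{Second step: uniqueness, $(ii)$ and $(iii)$.}
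Consider two mild solutions with the same data. By \eqref{eq:class}, their pairs $(v,v)$ belong to a common space
$\mathcal B$, with $\beta$ close to $1/3$, $\omega=e^{\vartheta|\cdot|}$, and $\vartheta,\lambda$ large. Differentiating the mild equation as above, we see that both
are fixed points of the contraction. The two gradients thus coincide, and so do the solutions. Linearity follows.

The solution is therefore the one built in the first step, whatever the choice of $\beta,\lambda,\omega$ with $\lambda\geq\lambda_0$ and $D<\infty$. The
second bound in \eqref{eq:key}, applied to $(v,v)$ with zero data, gives
\[
|u-u^0|=|J^TG|\le C\varepsilon\|(v,v)\|\,\rho E\le C\kappa\lambda^{-1/2-\eta}DE .
\]
This is $(ii)$, while $(iii)$ is \eqref{eq:time}.

\smallskip
\textit{Third step: proof of $(i)$.}
The exponential bound on $u$ follows from $(ii)$. For $t\le S\le T$, the identity \eqref{eq:semigroup} for $J$ gives
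\[
u_t=P_{S-t}u_S+J^S(G-F)(t,\cdot).
\]
By \eqref{eq:class}, $u_S$ is admissible, and \eqref{eq:class} remains true with $S$ in place of $T$. So $u$ is the
mild solution on $[0,S]$ with data $(f,u_S)$. By \eqref{eq:G} and \eqref{eq:gauss},
\[
|J^S(G-F)(t,x)|\le Ce^{C|x|}\int_t^S(s-t)^{(\beta-1)/2}(S-s)^{-\beta/2}\ud s\le Ce^{C|x|}\sqrt{S-t}.
\]
The difference $P_{S-t}u_S-u_S$ obeys the same bound, because $|\partial_xu|\le Ce^{C|x|}$. Hence $u$ is jointly continuous. \qed

\section*{Appendix}

We check that Theorem \ref{thm:main} contains \cite[Theorem 8]{DD}. In that theorem, $\alpha>1/3$, $\chi<\alpha/2$, and for each
$T\le T_0$ the pair $(Y,Z^T)$, with $Z^T=K^TY$, is lifted to a rough path. Call $\cI^T$ the iterated integral of $Z^T$ against $Y$.
The lifts obey the bounds in (A) and are geometric. This means in particular that there is a single sequence of paths $Y^n$, smooth in $x$ and obeying the same
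bounds uniformly in $n$, such that each $\cI^T$ is the limit of the classical integrals
\[
\cI^{n,T}_t(x,y)=\int_x^y\delta(K^TY^n)_t(x,\xi)\,\partial_xY^n_t(\xi)\ud\xi .
\]
Thus (A) holds with $\cI=\cI^{T_0}$.

A mild solution on $[0,T]$ is defined in \cite{DD} by the same equation $u=u^0+J^TG$. There, $v$ is controlled by $(Y,Z^T)$ and $G$ is
computed with $\cI^T$. The Gubinelli derivative is $(0,v)$, as prescribed by the construction in \cite[Section 3]{DD}. The gradient must lie in
one of the spaces $\mathcal B^{\beta,\vartheta}$ of that paper, with $\beta>1/3$. As $\beta$ and $\vartheta$ are arbitrary, and since $\beta$ may be lowered
as explained after Definition \ref{def:mild}, this amounts to \eqref{eq:class} with $Z^T$ in place of $Z$.

\begin{lemma}
Under these assumptions, the two notions of mild solution coincide.
\end{lemma}

\begin{proof}
By \eqref{eq:semigroup}, $\Delta_t:=Z_t-Z^T_t$ equals $P_{T-t}Z_T$. Hence
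\[
[\Delta_t]_{\beta,a}\le Ce^{Ca},\qquad[\Delta_t]_{1,a}\le Ce^{Ca}(T-t)^{(\beta-1)/2},
\]
and by interpolation $[\Delta_t]_{2\beta,a}\le Ce^{Ca}(T-t)^{-\beta/2}$. So \eqref{eq:class} holds with $Z^T$ if and only if it holds with $Z$.

Now fix $t<T$ and $a\geq 1$. The derivative of $\Delta^n_t:=\int_T^{T_0}\partial_x^2P_{s-t}Y^n_s\ud s$ is bounded on $[-a,a]$ uniformly in $n$, since $s-t\ge T-t$.
Integrating by parts, we get, for $x,y\in[-a,a]$,
\[
\bigl|(\cI^{n,T_0}_t-\cI^{n,T}_t)(x,y)\bigr|=\Bigl|\int_x^y\partial_x\Delta^n_t(\xi)\,\delta Y^n_t(\xi,y)\ud\xi\Bigr|
\le C_{t,T,a}|y-x|^{1+\alpha}.
\]
This bound passes to the limit. The Riemann sums built from $\cI$ and from $\cI^T$ therefore have the same limit, and the two functions $G$ agree.
\end{proof}

The data for which \cite{DD} defines the solution are admissible, and they include $f=0$ with $g\in\mathcal C_c^\infty(\R)$. Hence $\P_{t_0,x_0}$ solves the
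martingale problem of \cite{DD} and is its only solution. Measurability and the strong Markov property are part of Theorem \ref{thm:main}.

\end{document}
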